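\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title{Reconstructing simplicial polytopes from affine $2$-stresses by a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai conjectured that the $(k-1)$-skeleton and the affine $k$-stresses of a simplicial polytope determine its combinatorial type. Novik and Zheng proved the case $k=2$ and showed that the signs of the stresses suffice. We give a short proof of their theorem that treats all dimensions at once and uses no results from rigidity theory. A stress witnessing a missing face is written as a sum of Hessians of volume functions, whose coefficients are the expected numbers of visits of a random walk.
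\end{abstract}

\section{Introduction}

What must be added to the graph of a simplicial $d$-polytope in order to recover its faces? For $d\geq4$ something must be, since many different polytopes have a complete graph. There are two classical answers. By a theorem of Perles and Dancis \cite{Dancis}, it is enough to know the $\lfloor d/2\rfloor$-skeleton. By Gale duality \cite[Lecture 6]{Ziegler}, it is also enough to know the affine dependencies among the vertices. These answers are the two extreme cases of a conjecture of Kalai \cite[Conjecture 7]{Kalai}.

\begin{conjecture}\label{conj}
For $1\leq k\leq\lfloor d/2\rfloor+1$, the combinatorial type of a simplicial $d$-polytope can be recovered from its abstract $(k-1)$-skeleton and its space of affine $k$-stresses.
\end{conjecture}

Novik and Zheng \cite{NZ} settled the case $k=2$ in the following stronger form.

\begin{theorem}\label{thm:main}
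Let $P$ be a simplicial polytope of dimension $d\geq3$. The graph of $P$ and the set of sign vectors of the affine $2$-stresses on $P$ determine the boundary complex of $P$.
\end{theorem}

Their proof starts by constructing a stress with prescribed signs for each missing edge. For $d=3$ this takes a Cauchy-type count of sign changes. For $d\geq4$ it takes Whiteley's rigidity theorem \cite{Whiteley}, the gluing lemma, and two extensions of Balinski's theorem. A cone lemma then passes to larger missing faces, and the Perles--Dancis theorem handles the largest ones. Later papers \cite{CJT,MNZ,NZ2} recover even the affine type of $P$, but under extra hypotheses on its missing faces or coordinates. We know of no other proof of Theorem \ref{thm:main} for all simplicial polytopes.

The purpose of this note is to replace that chain of arguments by a single construction, valid for all $d\geq 3$ and all missing faces with fewer than $d$ vertices. Fix a vertex $a$. The Hessian of a suitable volume function is a stress with the right signs at $a$, but it uses unwanted diagonals through $a$. Its values on the segments through $a$ define the transition probabilities of a random walk. When these Hessians are summed along the walk, the unwanted diagonals cancel. The only inputs are the textbook facts listed in Section 2. In particular, the infinitesimal rigidity of simplicial polytopes is a consequence of the proof instead of an ingredient.

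Several of the ideas have a history. Detecting a missing face by the signs of a stress at one of its vertices is the strategy of \cite{NZ}. The relation between stresses and derivatives of volume is due to Filliman \cite{Filliman} and Lee \cite{Lee}, and the Hessian we use is a local version of the matrix studied by Izmestiev \cite{IzmCdV}. For $d=3$ it is a stress on a suspension together with its axis; such stresses were considered by Connelly and Schlenker \cite{CS}. The closest relative of our random walk is Izmestiev's proof of the rigidity of $3$-polytopes \cite{IzmCap} (see also \cite{Schlenker}), which sends one vertex to infinity and arrives at a diagonally dominant matrix. Our contribution is to combine these ideas so as to control the signs of a stress, in every dimension.

The note is organized as follows. Section 2 fixes notation and lists the standard facts we need. Section 3 constructs the stresses; its main result is Theorem \ref{thm:stress}. Section 4 deduces Theorem \ref{thm:main} and ends with two remarks.

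\section{Basics on polytopes and affine stresses}

\subsection{Faces and volumes}

Throughout, $P\subset\R^d$ is a simplicial $d$-polytope with $d\geq3$, vertex set $V\subset\R^d$, and graph $G$. By a \emph{face} we mean a member of the boundary complex $\partial P$, that is, a subset of the vertex set of a facet. A \emph{missing face} is an inclusion-minimal subset of $V$ that is not a face. The \emph{link} $\lk(\tau)$ of a face $\tau$ consists of the sets $F$ disjoint from $\tau$ for which $\tau\cup F$ is a face. We drop braces around singletons and write $uv$ for $\{u,v\}$.

Let $\A$ be the $(d+1)$-dimensional space of affine functions on $\R^d$, equipped with any Euclidean structure. A nonzero $\phi\in\A$ \emph{defines} a set $F\subseteq V$ if it is zero on $F$ and positive on $V\setminus F$. We use the following facts; see \cite[Lectures 2 and 3]{Ziegler}.
\begin{enumerate}
\item[(P1)] A set $F$ is a face if and only if some function defines it. In that case $F\cup v$ is affinely independent for every $v\in V\setminus F$.
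\item[(P2)] The link of a face $\tau$ is the boundary complex of a $(d-|\tau|)$-polytope. In particular, its graph is connected if $|\tau|\leq d-2$.
\item[(P3)] A vertex at which $\phi\in\A$ does not attain its maximum over $P$ has a neighbor at which $\phi$ is larger.
\end{enumerate}

We also need the usual description of the volume of a simple polytope whose facets are moved parallel to themselves; see \cite[Section 5.1]{Schneider} or \cite[Section 2]{IzmCdV}.

\begin{lemma}\label{lem:volume}
Fix linear functionals $\ell_v$, $v\in V$, on an $m$-dimensional Euclidean space, and a set $S\subset V$ with $n:=m-|S|\geq1$. For $x\in\R^V$, let $R(x)$ be the polyhedron given by $\ell_v=x_v$ for $v\in S$ and $\ell_v\geq x_v$ for $v\notin S$. For $u\notin S$, let $R_u(x)$ be the part of $R(x)$ where $\ell_u=x_u$. Suppose that $e\in\R^V$ is such that $R(e)$ is nonempty and bounded, and that at each point of $R(e)$ the functionals with $\ell_v=e_v$ are linearly independent. Then the following hold for $x$ near $e$.
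\begin{enumerate}
\item $R(x)$ is a simple $n$-polytope whose facets are the nonempty sets $R_u(x)$. Which intersections of the sets $R_u(x)$ are nonempty does not depend on $x$.
\item $f(x)=\vol_nR(x)$ is a homogeneous polynomial of degree $n$, and for $u\notin S$ there is a constant $\kappa_u>0$ such that $\partial f/\partial x_u=-\kappa_u\vol_{n-1}R_u(x)$.
\end{enumerate}
\end{lemma}

\noindent (The vertices of $R(x)$ depend linearly on $x$, so a fixed triangulation expresses $f$ as a sum of determinants. Increasing $x_u$ shaves off a thin slab along $R_u(x)$.)

\subsection{Affine stresses}

An \emph{affine dependence} is a vector $\alpha\in\R^V$ with $\sum_v\alpha_v\psi(v)=0$ for all $\psi\in\A$. An \emph{affine $k$-stress} on $P$ is a form of degree $k$ in variables $x_v$, $v\in V$, whose monomials are supported on faces and which is annihilated by $\sum_v\psi(v)\,\partial/\partial x_v$ for all $\psi\in\A$.

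For $k=2$ we identify such a form with its Hessian matrix. Accordingly, a \emph{stress} is a symmetric matrix $\lambda=(\lambda_{uv})_{u,v\in V}$ each of whose rows is an affine dependence. It is a stress \emph{on} a graph $H$ if $\lambda_{uv}=0$ whenever $u\neq v$ and $uv$ is not an edge of $H$. The affine $2$-stresses on $P$ are the stresses on $G$, and the \emph{sign vector} of such a stress lists the signs of the numbers $\lambda_{uv}$ over the edges $uv$ of $G$. The condition on the row of $u$ says that $\lambda_{uu}=-\sum_{v\neq u}\lambda_{uv}$ and that $\sum_{v\neq u}\lambda_{uv}(v-u)=0$; the latter is the classical equilibrium equation.

Signs enter through one half of Gale's criterion for faces, as in \cite[Lemma 4.3]{NZ}.

\begin{lemma}\label{lem:gale}
If $F$ is a face and $\alpha$ is an affine dependence with $\alpha_u\leq0$ for all $u\notin F$, then $\alpha=0$.
\end{lemma}

\begin{proof}
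Let $\phi$ define $F$. From $\sum_{u\notin F}\alpha_u\phi(u)=0$ we see that $\alpha$ vanishes outside $F$. Since $F$ is affinely independent, $\alpha=0$.
\end{proof}

\section{Stresses that witness missing faces}

We first build a stress from the star of a face and one vertex outside that star.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a face with $|\sigma|\leq d-2$, let $L$ be the vertex set of $\lk(\sigma)$, and let $a$ be a vertex such that $\sigma\cup a$ is not a face. Then there is a stress $\omega$ on $G\cup\{av: v\neq a\}$ with
\[
\omega_{au}<0\ \text{ for }u\in L,\qquad \omega_{au}=0\ \text{ for }u\notin\sigma\cup a\cup L.
\]
\end{lemma}

\begin{proof}
For $x\in\R^V$, put
\[
R(x)=\{\phi\in\A:\ \phi(v)=x_v\text{ for }v\in\sigma\cup a,\ \ \phi(v)\geq x_v\text{ for all other }v\in V\},
\]
and let $e\in\R^V$ be the indicator vector of $a$. No face containing $\sigma$ contains $a$. Hence $R(e)$ consists of the functions that define faces $F\supseteq\sigma$, scaled to equal $1$ at $a$, and every such face occurs. The constraints that are tight at a function defining $F$ are the evaluations at $F\cup a$, and these are linearly independent by (P1). Also $R(e)$ is bounded, since the direction of a ray in $R(e)$ would define a face containing $\sigma\cup a$.

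Thus Lemma \ref{lem:volume} applies, with $n=d-|\sigma|\geq2$. The set $R_u(e)$ is nonempty exactly when $u\in L$, and $R_u(e)$ meets $R_v(e)$ exactly when $\sigma\cup\{u,v\}$ is a face. Let $\omega$ be the Hessian of $f(x)=\vol_nR(x)$ at $e$.

Adding the values of a function $\psi\in\A$ to $x$ translates $R(x)$ by $\psi$. Therefore $\sum_v\psi(v)\,\partial f/\partial x_v=0$ identically. Differentiating once more shows that $\omega$ is a stress.

The polynomial $f$ involves only the variables indexed by $\sigma\cup a\cup L$, so all other rows and columns of $\omega$ vanish. If two distinct vertices $u,v\in\sigma\cup L$ are not adjacent in $G$, then both lie in $L$ and their facets are disjoint. A small change of $x_v$ then leaves $R_u(x)$ unchanged, so $\omega_{uv}=0$. Hence $\omega$ is a stress on $G\cup\{av:v\neq a\}$.

Finally, let $u\in L$. Euler's identity for the homogeneous polynomial $\partial f/\partial x_u$, evaluated at $e$, gives
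\[
\omega_{au}=\sum_v e_v\,\omega_{vu}=(n-1)\frac{\partial f}{\partial x_u}(e)=-(n-1)\,\kappa_u\vol_{n-1}R_u(e)<0.\qedhere
\]
\end{proof}

We now add up these stresses so that the unwanted diagonals through $a$ cancel.

\begin{theorem}\label{thm:stress}
Let $M$ be a missing face with $|M|\leq d-1$, and let $a\in M$. Then there is a stress $\lambda$ with
\[
\lambda_{av}>0\ \text{ for all }v\in M\setminus a,\qquad\lambda_{au}\leq0\ \text{ for all }u\notin M,
\]
which is a stress on $G\cup\{M\}$ if $|M|=2$, and on $G$ if $|M|\geq3$.
\end{theorem}

For $|M|=2$ this is \cite[Theorem 5.5]{NZ}. For $|M|\geq3$ it is the case $k=2$ of \cite[Conjecture 4.4]{NZ}, which is deduced there from the statement for $|M|=2$. On a first reading one may take $|M|=2$, so that $\tau=\emptyset$ and $\Gamma=G$ below.

\begin{proof}
Choose $b\in M\setminus a$, put $\tau=M\setminus\{a,b\}$, and let $\phi$ define the face $\tau\cup a$. Let $\Gamma$ be the graph of $\lk(\tau)$. It is connected by (P2), and it contains $a$ and $b$. Let $U$ be the set of vertices $c$ of $\Gamma$ for which $\tau\cup\{a,c\}$ is not a face. Thus $b\in U$ and $a\notin U$.

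For $c\in U$, let $\omega^c$ be the stress given by Lemma \ref{lem:local} for $\sigma=\tau\cup c$. Here $L$ is the set $N(c)$ of neighbors of $c$ in $\Gamma$. The row of $a$ in $\omega^c$ is an affine dependence, so
\[
\omega^c_{ac}\,\phi(c)=-\sum_{u\in N(c)}\omega^c_{au}\,\phi(u)>0.
\]
Rescale $\omega^c$ so that both sides equal $1$. Then, with $\delta$ the Kronecker symbol,
\begin{equation}\label{eq:step}
\omega^c_{au}\,\phi(u)=\delta_{cu}-q(c,u)\qquad\text{for all }u\notin\tau\cup a,
\end{equation}
where $q(c,\cdot)$ is a probability distribution whose support is exactly $N(c)$.

Consider the random walk on $\Gamma$ that starts at $b$, steps from $c\in U$ to $u$ with probability $q(c,u)$, and stops as soon as it leaves $U$. Since $\Gamma$ is connected and $a\notin U$, from any position the walk has a positive probability of stopping within $|U|$ steps. So the expected number $t_c$ of visits to $c\in U$, counting the start, is finite. Sorting the visits according to the preceding position gives
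\begin{equation}\label{eq:visits}
t_u=\delta_{bu}+\sum_{c\in U}t_c\,q(c,u)\qquad\text{for }u\in U.
\end{equation}
Define $\lambda=\sum_{c\in U}t_c\,\omega^c$. By \eqref{eq:step} and \eqref{eq:visits}, for $u\notin\tau\cup a$,
\[
\lambda_{au}\,\phi(u)=
\begin{cases}
\delta_{bu}&\text{if }u\in U,\\
-\sum_{c\in U}t_c\,q(c,u)&\text{if }u\notin U.
\end{cases}
\]
Hence $\lambda_{ab}>0$, and $\lambda_{au}\leq0$ for all $u\notin M$. Moreover, if $u\notin M$ and $\lambda_{au}\neq0$, then $u$ is a vertex of $\Gamma$ outside $U$, so $au$ is an edge of $G$. The vertices of $\tau$ are also adjacent to $a$. Therefore $\lambda$ is a stress on $G\cup\{ab\}$, and this graph is $G$ when $|M|\geq3$.

It remains to consider $v\in\tau$. If $\lambda_{av}\leq0$, then the row of $a$ is nonpositive outside the face $M\setminus v$. By Lemma \ref{lem:gale} this row vanishes, contradicting $\lambda_{ab}>0$.
\end{proof}

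\section{The case $k=2$ of Kalai's conjecture}

The missing faces not covered by Theorem \ref{thm:stress} are visible in the graph. This is well known, and is the simplest instance of the idea behind the Perles--Dancis theorem. We include a direct proof. Write $G-M$ for the subgraph induced on $V\setminus M$.

\begin{lemma}\label{lem:large}
If $M$ is a nonempty face, then $G-M$ is nonempty and connected. If $M$ is a missing face with $|M|\geq d$, then $G-M$ is empty or disconnected.
\end{lemma}

\begin{proof}
Suppose that $\phi$ defines $M$. By (P3), each vertex outside $M$ is joined by a $\phi$-increasing path, which avoids $M$, to a vertex maximizing $\phi$. The maximizers form a face disjoint from $M$, so they are pairwise adjacent. This proves the first claim.

Now let $M$ be a missing face. It is affinely independent by (P1). For $v\in M$, a function defining $M\setminus v$ restricts on $\aff M$ to a positive multiple of the barycentric coordinate of $v$. Hence $P\cap\aff M=\conv M$. It follows that no vertex or edge of $G-M$ meets $\aff M$, because a face of $P$ that contains a convex combination of $M$ contains a point of $M$. If $|M|=d+1$, this forces $V=M$. If $|M|=d$, then $\aff M$ is a hyperplane, and it has vertices on both sides since $M$ is not a face. So $G-M$ is disconnected.
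\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a nonempty set $M\subseteq V$ an \emph{obstruction} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $M$ is a pair of nonadjacent vertices;
\item[(b)] $G-M$ is empty or disconnected;
\item[(c)] there are distinct $a,b\in M$ and a stress $\lambda$ on $G$ with $\lambda_{ab}>0$ and $\lambda_{au}\leq0$ for all $u\notin M$.
\end{enumerate}
These conditions depend only on $G$ and on the sign vectors of the stresses on $G$. By Lemmas \ref{lem:gale} and \ref{lem:large}, no face is an obstruction. Every missing face $M$ is one: it satisfies (a) if $|M|=2$, it satisfies (c) if $3\leq|M|\leq d-1$ by Theorem \ref{thm:stress}, and it satisfies (b) if $|M|\geq d$ by Lemma \ref{lem:large}. Thus the faces are exactly the subsets of $V$ that contain no obstruction.
\end{proof}

We end with two remarks, which account for the other results of \cite[Section 5]{NZ} on the signs of stresses.

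First, Theorem \ref{thm:stress} implies the theorems of Dehn \cite{Dehn} and Whiteley \cite{Whiteley} that $G$ is infinitesimally rigid. Given velocities $w:V\to\R^d$, put $\varepsilon_{uv}=\langle u-v,\,w(u)-w(v)\rangle$. The equilibrium equations give $\sum_{uv}\lambda_{uv}\varepsilon_{uv}=0$ for every stress $\lambda$. So if $\varepsilon$ vanishes on the edges of $G$, then by Theorem \ref{thm:stress} it vanishes on all pairs. As $V$ affinely spans $\R^d$, the motion $w$ is then trivial. For $d=3$ the graph $G$ has $3|V|-6$ edges, and consequently carries no nonzero stress. The stress on $G\cup\{ab\}$ with $\lambda_{ab}=1$ is therefore unique, and so it is nonpositive on the edges of $G$ at both $a$ and $b$. This recovers \cite[Lemma 5.1]{NZ}.

Second, Novik and Zheng also prove Conjecture \ref{conj} for $k$-neighborly polytopes \cite[Theorem 5.6]{NZ}. Their argument is independent of the above and already short; we only recall it. Let $P$ be $k$-neighborly and not a simplex, and let $M$ be a missing face. No function defines $M$, so Farkas' lemma gives a nonzero affine dependence $\alpha$ that is nonpositive outside $M$. Lemma \ref{lem:gale}, applied to the faces $M\setminus v$, shows that $\alpha$ is positive on $M$. The form $(\sum_v\alpha_vx_v)^k$ is an affine $k$-stress. For a $(k-1)$-subset $F$ of $M$, its coefficient on $F\cup u$ is positive if $u\in M\setminus F$ and nonpositive if $u\notin M$. No $k$-stress has this sign pattern for a face $M$ with $|M|\geq k$, since differentiating with respect to the variables of $F$ would give an affine dependence contradicting Lemma \ref{lem:gale}.

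For general polytopes and $k\geq3$, our method does not settle Conjecture \ref{conj}.

\end{document}
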